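\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lm}[prp]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title[Fractal exceptional sets]{Fractal exceptional sets in almost complex surfaces and the Calabi-Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct domains with strictly pseudoconvex boundary in closed almost K\"ahler four-manifolds whose exceptional set is a lamination by noncompact holomorphic curves, of any Hausdorff dimension in $(2,3)$. This set can be collapsed to a point by almost K\"ahler metrics with the same almost complex structure, the same cohomology class, and volume forms bounded from above and from below.
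\end{abstract}

\maketitle

Let $\Omega$ be a relatively compact domain with strictly pseudoconvex boundary in an almost complex manifold $(M,J)$. Pli\'s \cite{p} proved that the Dirichlet problem for the equation $(i\partial\bar\partial u)^n=dV$ has a smooth solution if $\Omega$ has a strictly plurisubharmonic defining function. For integrable $J$, Grauert's theorem \cite{g} says that the only obstruction to such a function is a compact analytic set of positive dimension, the exceptional set. McDuff's domain with disconnected boundary \cite{m} shows that other obstructions exist when $J$ is not integrable. Our first theorem gives obstructions of a different kind, which are too thin to separate the domain.

\begin{thr}\label{A}
For every $\delta\in(0,1)$ there are a closed connected almost K\"ahler manifold $(M,J,\omega)$ of real dimension four, a domain $\Omega\subset M$ and a compact set $\Lambda\subset\Omega$ such that:\\
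i) $\Lambda$ is a lamination of Hausdorff dimension $2+\delta$, transversally a Cantor set, whose leaves are noncompact $J$-holomorphic curves, each dense in $\Lambda$;\\
ii) $\Omega=\{\rho<1\}$ and $\Lambda=\{\rho=0\}$, where $\rho\geq0$ is smooth and plurisubharmonic near $\bar\Omega$, strictly plurisubharmonic off $\Lambda$, and $d\rho\neq0$ on $\partial\Omega$;\\
iii) $\omega$ is exact on $\Omega$.
\end{thr}

By iii), $\Omega$ contains no compact holomorphic curve and no nonzero closed positive $(1,1)$-current with compact support. Still, the Monge-Amp\`ere equation has no plurisubharmonic solution in $\mathcal C^2(\Omega)$. Indeed, at a maximum point of $u|_\Lambda$ the form $i\partial\bar\partial u$ cannot be positive on the leaf.

These sets matter for the symplectic Calabi-Yau equation
\begin{equation}\label{CY}
\tilde\omega^2=\sigma,\qquad[\tilde\omega]=[\omega],
\end{equation}
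where $\sigma$ is a volume form and the unknown $\tilde\omega$ is a symplectic form compatible with $J$. Donaldson \cite{d} conjectured that in dimension four its solutions satisfy $\mathcal C^\infty$ a priori estimates. Following \cite{w,twy}, define the almost K\"ahler potential of $\tilde\omega$ by
\begin{equation}\label{pot}
\Delta_{\tilde\omega}\varphi=2-\tr_{\tilde\omega}\omega,\qquad\sup_M\varphi=0.
\end{equation}
The conjecture was reduced in \cite{twy} to an exponential integral bound for $\varphi$, and later to much weaker bounds, for instance in $L^1$ (see \cite{tw,gp}). Tosatti \cite{t} observed that a proof of any such bound has to use the condition $[\tilde\omega]=[\omega]$, which among other things keeps compact curves from collapsing. The main theorem shows that this condition does not keep $\Lambda$ from collapsing.

\begin{thr}\label{B}
The manifold in Theorem \ref{A} carries symplectic forms $\omega_\ve\in[\omega]$, $0<\ve\leq\ve_0$, compatible with $J$, such that for a constant $C$ independent of $\ve$
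$$C^{-1}\omega^2\leq\omega_\ve^2\leq C\omega^2$$
and the following hold:\\
i) as $\ve\to0$, $\omega_\ve$ converges in $\mathcal C^\infty_{loc}(M\setminus\Lambda)$ to a symplectic form;\\
ii) $\omega_\ve\leq C\ve\,\omega$ on the leaves of $\Lambda$, and the diameter of $\Lambda$ in $(M,\omega_\ve)$ is at most $C\sqrt\ve\log\frac1\ve$;\\
iii) $\tr_\omega\omega_\ve$ is uniformly comparable to $(\dist(\cdot,\Lambda)+\ve)^{-1}$, so it is bounded in $L^p$ if and only if $p<2-\delta$;\\
iv) the potentials satisfy $\varphi_\ve\leq C_E-C^{-1}\log\frac1\ve$ on each compact set $E\subset M\setminus\Lambda$.
\end{thr}

Here $J$ is smooth and does not depend on $\ve$. In the K\"ahler case iv) is excluded by Yau's uniform estimate \cite{y}, which needs only an upper bound for the volume form. The first part of ii) is excluded as well, because $\omega+i\partial\bar\partial\varphi\geq\omega$ on the leaf direction at a minimum point of $\varphi|_\Lambda$.

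Theorem \ref{B} does not settle Donaldson's conjecture, since we do not control the derivatives of $\omega_\ve^2$. It shows that none of the bounds for $\varphi$ mentioned above follows from the cohomological condition and two-sided bounds for $\sigma$. Any proof of the conjecture has to use further regularity of $\sigma$ to rule out degeneration along sets like $\Lambda$.

The construction borrows several ideas. The lamination is a variant of Hirsch's foliation \cite{hi}. That a lamination without invariant transverse measure has an exact leafwise area form goes back to Sullivan \cite{s}. Liouville domains built from hyperbolic dynamics or from foliations appear in \cite{m,hu,ma,ho}, and these are the closest earlier examples that we know. In the language of Harvey and Lawson \cite{hl}, $\Lambda$ is the core of $\Omega$. The main new step is in section \ref{self}, where we find a closed self-similar form of type $(1,1)$ whose eigenvalues are comparable to $\dist(\cdot,\Lambda)$ and to its inverse.

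\numberwithin{equation}{section}
\section{notation}

We put $d^cu=-du\circ J$. A smooth function $u$ is plurisubharmonic if $dd^cu(X,JX)\geq0$ for all $X$, and strictly plurisubharmonic if the inequality is strict for $X\neq0$. A real $2$-form $\omega$ tames $J$ if $\omega(X,JX)>0$ for $X\neq0$. It is compatible with $J$ if it is also of type $(1,1)$. In that case, in dimension four,
$$\Delta_\omega u=\frac{dd^cu\wedge\omega}{\omega^2},\qquad\tr_\omega\omega'=\frac{2\,\omega'\wedge\omega}{\omega^2}.$$

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. For a $(1,1)$-form $\omega$ and a metric $G$, the relation $\omega\asymp G$ means $\omega(X,JX)\asymp G(X,X)$. Throughout, $\chi$ is a fixed smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

We need one standard consequence of Hodge theory.

\begin{lm}\label{hodge}
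Let $(M,J)$ be a closed almost complex four-manifold and let $\theta_\ve$ be real $(1,1)$-forms with $L^1$ coefficients. Assume that $d\theta_\ve$ is smooth and $O(\ve^2)$ in every $\mathcal C^k$, and that $\int\theta_\ve\wedge\gamma=O(\ve^2)$ for every smooth $2$-form $\gamma$. Then there are smooth real $(1,1)$-forms $b_\ve$, which are $O(\ve^2)$ in every $\mathcal C^k$, such that $\theta_\ve+b_\ve$ is exact.
\end{lm}

{\it Proof:} Fix a Hermitian metric with fundamental form $F$, Green operator $\mathcal G$ and harmonic projection $\Pi$. The form $b'=-\Pi\theta_\ve-d^*\mathcal Gd\theta_\ve$ is smooth and $O(\ve^2)$, and $\theta_\ve+b'$ is exact. Let $e$ be the $J$-anti-invariant part of $b'$.

The self-dual forms are the sums of multiples of $F$ and anti-invariant forms, and anti-self-dual forms are of type $(1,1)$. For a harmonic anti-invariant form $\gamma$ we have $\int e\wedge\gamma=\int(\theta_\ve+b')\wedge\gamma=0$. Among self-dual harmonic forms, the orthogonal complement of the anti-invariant ones is the image of the map $f\mapsto\Pi(fF)$. So $\Pi e=\Pi(fF)$ for a smooth function $f$ depending linearly on $\Pi e$. Then $e-fF$ is the self-dual part of $da$, where $a=2d^*\mathcal G(e-fF)$. We take $b_\ve=b'-da$. $\;\Box$

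\section{the local model}\label{model}

\subsection{the manifold and the lamination}

Fix $\delta\in(0,1)$ and put $a=1/\delta$, $\lambda=2^{-a}<1/2$. Choose $c>0$ so large that, with
$$b=a+c,\qquad\alpha=\frac{a-1}{b},\qquad\beta=\frac cb,$$
we have $\beta>\delta$. Both $\alpha$ and $\beta$ lie in $(0,1)$.

Let $F_\pm(x)=\lambda x\pm(1-\lambda)$ and let $K=F_+(K)\cup F_-(K)\subset[-1,1]$ be the associated Cantor set, of dimension $\delta$. Take $I=(-1-\ell,1+\ell)$ and $I'=(-1-2\ell,1+2\ell)$, with $\ell>0$ so small that the sets $F_\pm(\bar I')$ are disjoint. They are contained in $I$. Let $K_0=K\times\{0\}\subset\R^2$ and let $r$ be the distance to $K_0$. By self-similarity, for a disc $B_R$ of radius $R$ centered on $K_0$,
\begin{equation}\label{area}
\operatorname{area}(B_R\cap\{r\leq s\})\asymp R^\delta s^{2-\delta},\qquad0<s\leq R\leq1.
\end{equation}

Let $z=s+it$ be the coordinate on $\mathbb C/\mathbb Z$. Let $\Sigma$ be the double cover of $\mathbb C/\mathbb Z$ which is branched at $3i/2$, connected over $\{t>3/2\}$ and trivial over $\{t<3/2\}$. Near the branch point we use a coordinate $\zeta$ with $\zeta^2=z-3i/2$. The surface $P=\{0.9<t<2.2\}\subset\Sigma$ is a pair of pants. Its end $\mathcal A=\{t>1.8\}$ has circumference $2$, and the two components $\mathcal A_\pm$ of $\{t<1.1\}$ have circumference $1$.

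Let $W$ be obtained from $P\times I\times\R$ by gluing along the embeddings
$$\Phi_\pm:\mathcal A_\pm\times I\times\R\to\mathcal A\times I\times\R,\qquad\Phi_\pm(z,x,y)=(2z,F_\pm(x),2^cy).$$
Their images are disjoint and their graphs are closed, so $W$ is a Hausdorff manifold. By the Mayer-Vietoris sequence, $H_2(W)$ is the kernel of the map $H_1(\mathcal A_+)\oplus H_1(\mathcal A_-)\to H_1(P)$ which sends the generator $a_\pm$ to $a_\pm-(a_++a_-)$. This map is injective, so
\begin{equation}\label{H2}
H^2(W,\R)=0.
\end{equation}

Let $\Lambda$ be the image of $P\times K_0$ in $W$. It is also the image of $\{1\leq t\leq2\}\times K_0$, so it is a compact lamination of dimension $2+\delta$. Near $\Lambda$ we have $r\asymp\dist(\cdot,\Lambda)$. For a finite word $w$ in the letters $\pm$, let $F_w$ be the corresponding composition. The leaf through $(z,x,0)$ contains all the points $(z,F_w(x),0)$, so it is dense in $\Lambda$ and noncompact.

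Let $\kappa(t)$ be a smooth positive function equal to $\kappa_0(t)=t^b$ outside $[1.4,1.75]$. Define $J$ as the complex structure of $P$ on $TP$, and by
$$J\partial_x=\kappa(t)\partial_y$$
on the fibers. The maps $\Phi_\pm$ preserve $J$, so it is a smooth almost complex structure on $W$. The surfaces $P\times\{(x,y)\}$ are holomorphic, and $J$ is invariant under translations in $(x,y)$. We fix a Hermitian metric $g_\Sigma$ on $\Sigma$ and put
$$G_\ve=(r+\ve)g_\Sigma+\frac{dx^2+dy^2}{r+\ve},\qquad\ve\geq0.$$

\subsection{closed forms of type $(1,1)$}

From now on $\nabla$ denotes derivatives in the two fiber variables, and $\Delta_\kappa=\kappa^{-1}\partial_x^2+\kappa\partial_y^2$. For functions $H,q$ of $(t,x,y)$ let
$$\omega[H,q]=ds\wedge dH+dt\wedge(\kappa^{-1}H_x\,dy-\kappa H_y\,dx)+q\,dx\wedge dy.$$
A direct computation shows that this form is of type $(1,1)$, that it is closed exactly when
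\begin{equation}\label{closed}
q_t=\Delta_\kappa H,
\end{equation}
and that
\begin{equation}\label{pf}
\tfrac12\,\omega[H,q]^2=(qH_t-\kappa^{-1}H_x^2-\kappa H_y^2)\,ds\wedge dt\wedge dx\wedge dy.
\end{equation}
Moreover, if $U_t=H/\kappa$ and $V_t=\kappa H$, then
\begin{equation}\label{prim}
\omega[H,U_{xx}+V_{yy}]=d(-H\,ds+U_x\,dy-V_y\,dx).
\end{equation}

\subsection{the choice of $\kappa$}

We will first work with $\kappa_0$ and then perturb it. Given $\tau\in(0,1/2)$ and $N\in\mathbb N$, choose $\kappa$ so that:\\
a) $|\kappa-\kappa_0|\leq\tau$;\\
b) $\kappa$ is constant near $t=3/2$;\\
c) each of the $N$ equal parts $T_1,\ldots,T_N$ of $T=[1.6,1.7]$ contains an interval on which $\kappa$ is increasing and grows by at least $\tau$.

Property b) is used at the branch point and c) in section \ref{reg}. The number $\tau$ will be fixed first, small and independent of $N$.

To pass from $\kappa_0$ to $\kappa$, fix $\eta_1,\eta_2\in\mathcal C_0^\infty(1.2,1.3)$ with
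$$\int\frac{\eta_1}{\kappa_0}=\int\eta_2\kappa_0=1,\qquad\int\eta_1\kappa_0=\int\frac{\eta_2}{\kappa_0}=0.$$
For a function $H(t,x,y)$ put
\begin{equation}\label{transfer}
\begin{gathered}
\tilde H=H-\eta_1\int_1^2\Big(\frac1\kappa-\frac1{\kappa_0}\Big)H\,dt-\eta_2\int_1^2(\kappa-\kappa_0)H\,dt,\\
U^*=\int_1^t\Big(\frac{\tilde H}\kappa-\frac H{\kappa_0}\Big)dt,\qquad V^*=\int_1^t(\kappa\tilde H-\kappa_0H)\,dt.
\end{gathered}
\end{equation}
The functions $\tilde H-H$, $U^*$ and $V^*$ vanish for $t\notin[1.2,1.75]$, so they do not affect the gluing. If $(H,q)$ solves (\ref{closed}) for $\kappa_0$, then $\tilde H$ and $\tilde q=q+U^*_{xx}+V^*_{yy}$ solve it for $\kappa$.

\section{a self-similar form}\label{self}

\subsection{reduction to the plane}

Let $v=y/t^b$ and
\begin{equation}\label{ansatz}
H=t^{a-1}h(x,v),\qquad q=b^{-1}t^{-c}Q(x,v),\qquad p=\alpha h-vh_v.
\end{equation}
For $\kappa=\kappa_0$, equation (\ref{closed}) becomes
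\begin{equation}\label{plane}
\Delta h=-\beta Q-vQ_v,
\end{equation}
where $\Delta$ is the Laplacian in $(x,v)$. Also $H_t=bt^{a-2}p$, and the coefficient in (\ref{pf}) equals $t^{a-c-2}(pQ-|\nabla h|^2)$.

Let $S=\bar I\times[-1,1]$ and $\Psi_\pm(x,v)=(F_\pm(x),\lambda v)$. We say that a function $f$ on $S\setminus K_0$ has \emph{degree} $k$ if $f\circ\Psi_\pm=\lambda^kf$ there. We use the same term for functions on $\bar I\setminus K$. If $h$ has degree $1$ and $Q$ has degree $-1$, then $\omega[H,q]$ is invariant under $\Phi_\pm$.

The closure of $S\setminus(\Psi_+S\cup\Psi_-S)$ does not meet $K_0$. Hence a smooth function of degree $k$ satisfies $|\nabla^jf|\lesssim r^{k-j}$, and a positive one satisfies $f\asymp r^k$.

\begin{prp}\label{key}
Equation (\ref{plane}) has a smooth solution on $S\setminus K_0$ such that $h$ has degree $1$, $Q$ has degree $-1$, $p>0$ and $pQ>|\nabla h|^2$.
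\end{prp}

The solution will be a sum of three solutions. The first makes $p$ positive, the second makes $Q$ large, and the third removes a singularity of $Q$ on the line $v=0$. All of them are even in $v$, and we write the formulas for $v>0$. There (\ref{plane}) reads $(v^\beta Q)_v=-v^{\beta-1}\Delta h$. So, if $\Delta h$ vanishes for large $v$, a solution is given by
\begin{equation}\label{Qh}
Q[h]=v^{-\beta}\int_v^\infty u^{\beta-1}\Delta h(x,u)\,du,
\end{equation}
and we may add to it $v^{-\beta}$ times any function of $x$.

Fix an even $\phi\in\mathcal C_0^\infty(I')$ with $0\leq\phi\leq1$ and $\phi=1$ on $\bar I$. Put
$$\phi_0=\phi-\phi\circ F_+^{-1}-\phi\circ F_-^{-1}\geq0,\qquad D=\sum_w\lambda^{|w|}\phi_0\circ F_w^{-1},$$
where the sum includes the empty word. The function $\phi_0$ vanishes on $F_\pm(\bar I)$, and for every $n$
\begin{equation}\label{unity}
\sum_{|w|<n}\phi_0\circ F_w^{-1}+\sum_{|w|=n}\phi\circ F_w^{-1}=1\quad\mbox{on }\bar I.
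\end{equation}
Thus $D$ is smooth, positive and of degree $1$ on $\bar I\setminus K$, and zero on $K$. We have $r\asymp D+|v|$. Within $\bar I$, $D\asymp\lambda^{|w|}$ on the support of $\phi_0\circ F_w^{-1}$, and $D\lesssim\lambda^{|w|}$ on $F_w(I')$.

\subsection{positivity along the leaves}

\begin{lm}\label{one}
There is a solution $(h_0,Q_0)$ of degrees $(1,-1)$ such that $h_0$ is smooth off $K_0$, $\alpha h_0-v\partial_vh_0\asymp r$, and $Q_0$ is smooth for $v\neq0$. Moreover $Q_0=0$ for $|v|\geq4D$, $|Q_0|\lesssim D^{\beta-1}|v|^{-\beta}$, and for $x\notin K$
$$Q_0=n_0(x)|v|^{-\beta}+Z(x,v),$$
where $n_0$ is smooth of degree $\beta-1$ and $Z$ is smooth with $|Z|\lesssim1/D$.
\end{lm}

{\it Proof:} Let $f(u)=\chi(u/2)-|u|(1-\chi(u))$. Put $h_0=Df(v/D)$ for $x\notin K$ and $h_0=-|v|$ for $x\in K$. Since $h_0=-|v|$ for $|v|\geq4D$, this function is smooth off $K_0$, and $\Delta h_0=0$ in that region. By the monotonicity of $\chi$,
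$$\alpha f-uf'\geq\alpha\chi(u/2)+(1-\alpha)|u|(1-\chi(u))\asymp1+|u|.$$
So $\alpha h_0-v\partial_vh_0$ is positive, hence comparable to $r$. Take $Q_0=Q[h_0]$. The remaining statements follow from $|\Delta h_0|\lesssim1/D$, with
$$n_0=\int_0^\infty u^{\beta-1}\Delta h_0(x,u)\,du,\qquad Z=-\int_0^1u^{\beta-1}\Delta h_0(x,uv)\,du.\;\Box$$

\subsection{positivity along the fibers}

\begin{lm}\label{two}
For every small $\eta>0$ there is a solution $(h_1,Q_1)$ of degrees $(1,-1)$ such that $h_1$ is smooth off $K_0$, $Q_1$ is smooth for $v\neq0$, and on $S$
$$\frac{|h_1|}r+|\nabla h_1|\lesssim\eta^\beta,\qquad Q_1\asymp(D+\eta|v|)^{\beta-1}|v|^{-\beta}.$$
For $|v|\leq c_1D$ we have $Q_1=n_1(x)|v|^{-\beta}$, where $n_1$ is smooth, positive and of degree $\beta-1$. The implied constants, $c_1>0$ and $n_1$ do not depend on $\eta$.
\end{lm}

{\it Proof:} Let $\mathcal Lm=\lambda^{\beta-1}(m\circ F_+^{-1}+m\circ F_-^{-1})$. This operator multiplies integrals by $2\lambda^\beta$, which is less than $1$ because $\beta>\delta$. So $c_0=(1-2\lambda^\beta)/(1-2\lambda)$ is positive. The even function
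$$g=\mathcal L\phi+c_0\phi_0-\phi$$
has integral zero, hence $g=B''$ with $B\in\mathcal C_0^\infty(I')$. By (\ref{unity}), on $\bar I$
\begin{equation}\label{mn}
m_n:=\phi+\sum_{j<n}\mathcal L^jg=\mathcal L^n\phi+c_0\sum_{j<n}\mathcal L^j\phi_0\asymp(D+\lambda^n)^{\beta-1}.
\end{equation}

For $v>0$ put
$$\theta(v)=\frac{\chi(\eta v)-\eta^2\chi(v)}{1-\eta^2},\qquad\gamma=-v^{1-\beta}\theta',\qquad E(v)=\int_v^\infty u^{\beta-1}\gamma''(u)\,du.$$
If $\gamma_0$ and $E_0$ are defined in the same way from $\chi$ in place of $\theta$, then
$$\gamma(v)=\frac{\eta^\beta\gamma_0(\eta v)-\eta^2\gamma_0(v)}{1-\eta^2},\qquad E(v)=\frac{\eta^2\big(E_0(\eta v)-E_0(v)\big)}{1-\eta^2}.$$
The function $\gamma_0$ is supported in $[1,2]$, and $E_0$ is constant on $(0,1]$. Therefore $E$ and $\theta-\chi(\eta\,\cdot)$ are $O(\eta^2)$ and supported in $[1,2/\eta]$.

Define
$$h_1=\sum_w\lambda^{|w|}B(F_w^{-1}x)\,\gamma(\lambda^{-|w|}v),\qquad Q_1=Q[h_1]+v^{-\beta}\phi(x).$$
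The sum is locally finite off $K_0$, and
\begin{equation}\label{Q1}
v^\beta Q_1=\phi+\sum_{n\geq0}\Big(\theta(\lambda^{-n}v)\,\mathcal L^ng+E(\lambda^{-n}v)\,\mathcal L^nB\Big).
\end{equation}
On $S$ the term of $h_1$ with the empty word vanishes, so $h_1$ has degree $1$. For $x\in\bar I$ we have $(\phi+g)(F_\pm x)=\lambda^{\beta-1}\phi(x)$, and so (\ref{Q1}) shows that $Q_1$ has degree $-1$. At each point at most two terms of $h_1$ contribute, and they have $\lambda^{|w|}\leq v$. This gives the bounds for $h_1$.

Replace $\theta$ by $\chi(\eta\,\cdot)$ and $E$ by $0$ in (\ref{Q1}). Summation by parts turns the right-hand side into $\sum_{n\geq1}(\chi_{n-1}-\chi_n)m_n$, where $\chi_n=\chi(\eta\lambda^{-n}v)$. This is a convex combination of functions $m_n$ with $\lambda^n\asymp\eta v$. By (\ref{mn}) it is comparable to $(D+\eta v)^{\beta-1}$. The error made in the $n$-th term is $O(\eta^2\lambda^{n(\beta-1)})$, and it vanishes unless $\lambda^n\gtrsim D+\eta v$. So the total error is $O(\eta^2(D+\eta v)^{\beta-1})$, and the estimate for $Q_1$ follows.

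Finally, choose $c_1$ such that $c_1D\leq\lambda^{|w|}$ on $F_w(I')\cap\bar I$ for all $w$. For $v\leq c_1D$ every contributing term of (\ref{Q1}) has $\theta=1$ and $E=0$. Hence $v^\beta Q_1=n_1:=c_0\sum_j\mathcal L^j\phi_0$ there. $\;\Box$

\subsection{smoothing in the gaps}

\begin{lm}\label{three}
There are smooth even functions $\varpi>0$ and $\psi$ on $\R$ such that $\varpi=|u|^{-\beta}$ and $\psi=0$ for $|u|\geq1$, and
$$\psi''=-\beta\varpi-u\varpi',\qquad\int_0^\infty u^{\beta-1}\psi\,du=0.$$
\end{lm}

{\it Proof:} Start with a smooth even $\varpi$ such that $0<\varpi\leq|u|^{-\beta}$, with equality outside a small neighborhood of $0$. Put $e=u^\beta\varpi-1$. The moments $\int_0^\infty u^{-\beta}e\,du$ and $\int_0^\infty ue\,du$ tend to zero as this neighborhood shrinks. So we can make both vanish, keeping $\varpi>0$, by adding a small combination of two fixed even functions supported in $\{1/2<|u|<1\}$.

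The smooth even function $-\beta\varpi-u\varpi'$ equals $-u^{1-\beta}e'$ for $u>0$. It is supported in $[-1,1]$, and by the first moment condition its integral is zero. Hence it equals $\psi''$ for an even $\psi$ supported in $[-1,1]$. Integration by parts gives
$$\beta(\beta+1)\int_0^\infty u^{\beta-1}\psi\,du=\int_0^\infty u^{\beta+1}\psi''\,du=2\int_0^\infty ue\,du=0.\;\Box$$

{\it Proof of Proposition \ref{key}:} Let $A$ be large and $\eta\leq c_1$ small. The constants below depend on neither. By Lemmas \ref{one} and \ref{two},
$$Q_0+AQ_1\gtrsim\frac Ar,\qquad n:=n_0+An_1\asymp AD^{\beta-1},$$
and $Q_0+AQ_1=n|v|^{-\beta}+Z$ for $|v|\leq c_1D$. Put
$$h_2=n\,(\eta D)^{2-\beta}\,\psi\Big(\frac v{\eta D}\Big),\qquad Q_2=Q[h_2],$$
extended by zero to $x\in K$. These functions have degrees $1$ and $-1$ and vanish for $|v|\geq\eta D$. We have
$$\frac{|h_2|}r+|\nabla h_2|\lesssim A\eta^{1-\beta},\qquad|\partial_x^2h_2|\lesssim\frac{A\eta^{2-\beta}}D.$$
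By Lemma \ref{three}, $\int_0^\infty u^{\beta-1}h_2(x,u)\,du=0$ for all $x$. Treating $\partial_v^2h_2$ and $\partial_x^2h_2$ separately in (\ref{Qh}), we obtain
$$Q_2=n\,(\eta D)^{-\beta}\varpi\Big(\frac v{\eta D}\Big)-n|v|^{-\beta}-\int_0^1u^{\beta-1}\partial_x^2h_2(x,uv)\,du.$$

Let $h=h_0+Ah_1+h_2$ and $Q=Q_0+AQ_1+Q_2$. The terms $n|v|^{-\beta}$ cancel, so $Q$ is smooth on $S\setminus K_0$, and (\ref{plane}) holds on $v=0$ by continuity. For $|v|\leq\eta D$,
$$Q\geq\frac{C^{-1}A\eta^{-\beta}-C-CA\eta^{2-\beta}}D.$$
Hence $Q\gtrsim A/r$ everywhere. If $A(\eta^\beta+\eta^{1-\beta})$ is small, then $p\asymp r$ and $|\nabla h|\lesssim1$. It remains to fix $A$ large and then $\eta$ small. $\;\Box$

\subsection{the singular form on $W$}

Let $W_0=\{|y|<y_0t^c\}\subset W$, where $y_0$ is so small that $|y|\leq0.9^b$ on $W_0$. Then (\ref{ansatz}) and (\ref{transfer}) involve only points with $|v|\leq1$. The set $W_0$ is homotopy equivalent to $W$. The function
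$$R=t^ap(x,v)$$
is well defined on $W_0\setminus\Lambda$, and
\begin{equation}\label{R}
R\asymp r,\qquad|\partial_t^i\nabla^jR|\lesssim r^{1-j}.
\end{equation}

\begin{prp}\label{sing}
For small $\tau$ and any $N$ there is a smooth $(1,1)$-form $\omega_0\asymp G_0$ on $W_0\setminus\Lambda$ which is locally integrable on $W_0$ and closed as a current. For $t\in T$ it equals $\omega[H,q]$ for some $H,q$, and there the constants in $\omega_0\asymp G_0$ do not depend on $N$.
\end{prp}

{\it Proof:} Take $(H,q)$ from (\ref{ansatz}) and Proposition \ref{key}. Then
\begin{equation}\label{bounds}
|\partial_t^i\nabla^jH|\lesssim r^{1-j},\qquad|\partial_t^i\nabla^jq|\lesssim r^{-1-j}.
\end{equation}
Also $H_t\asymp r$, $q\asymp1/r$, and the coefficient in (\ref{pf}) is comparable to $1$.

Apply (\ref{transfer}). It changes $H_t/r$, $\nabla H$ and $rq$ by $O(\tau)$, uniformly in $N$. So for small $\tau$ the new pair, which we again call $(H,q)$, gives a closed $(1,1)$-form with
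$$\omega[H,q]\asymp r|dz|^2+r^{-1}(dx^2+dy^2),$$
uniformly in $N$. The bounds (\ref{bounds}) still hold, with constants which may now depend on $\kappa$.

This form degenerates over the branch point, where $|dz|^2=4|\zeta|^2|d\zeta|^2$. Let $\vartheta$ be a smooth function on $P$ equal to $|\zeta|^2$ near that point and supported in a small disc on which $\kappa$ is constant. Over this disc $J$ is integrable, so
$$\omega_0=\omega[H,q]+\mu\,dd^c\big(\vartheta\cdot R(3/2,x,y)\big)$$
is closed and of type $(1,1)$. By (\ref{R}) the added term is $O(\mu)$ with respect to $G_0$. Write $X=X_1+X_2$ with $X_1$ tangent to $P$ and $X_2$ tangent to the fiber. Where $\vartheta=|\zeta|^2$, the added term evaluated on $(X,JX)$ is at least
$$\mu\big(C^{-1}r|X_1|^2-C|\zeta||X_1||X_2|-Cr^{-1}|X_2|^2\big).$$
For small $\mu>0$ the two negative terms are absorbed by $\omega[H,q]$, so $\omega_0\asymp G_0$.

By (\ref{area}), $\omega_0$ is locally integrable. Let $f_s(x,y)$ be cut-off functions which vanish near $K_0$, equal $1$ for $r\geq s$, and satisfy $|\nabla f_s|\lesssim1/s$. All coefficients of $\omega_0$ except that of $dx\wedge dy$ are bounded, and this one does not enter $df_s\wedge\omega_0$. So $\|df_s\wedge\omega_0\|_{L^1}\lesssim s^{1-\delta}\to0$, and $d\omega_0=0$ across $\Lambda$. $\;\Box$

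We also need a smooth exact form which is positive on the leaves.

\begin{lm}\label{Xi}
Let $\tau$ be small. For every neighborhood of $\Lambda$ there is a smooth $1$-form with compact support in it whose differential $\Xi$ is of type $(1,1)$ and equals $m(t)\,ds\wedge dt$ near $\Lambda$, with $m>0$.
\end{lm}

{\it Proof:} Let $f=\chi(R/r_1)$ with $r_1$ small, and let $\mathcal D=t\partial_t$. Put
$$H=\frac{(\mathcal D^2-b^2)f}{b^2t},\qquad U=\frac{t^{-b}(\mathcal D+b)f}{b^2},\qquad V=\frac{t^b(\mathcal D-b)f}{b^2}.$$
Then $U_t=H/\kappa_0$ and $V_t=\kappa_0H$, and the form $-H\,ds+U_x\,dy-V_y\,dx$ is invariant under $\Phi_\pm$. With the notation of (\ref{transfer}), let
$$\Xi=d\big(-\tilde H\,ds+(U+U^*)_x\,dy-(V+V^*)_y\,dx\big).$$
By (\ref{prim}) this is a $(1,1)$-form, and its primitive is supported in $\{r\lesssim r_1\}$. Near $\Lambda$ we have $f=1$. There all these functions depend only on $t$, and $\tilde H_t=t^{-2}+O(\tau)$. $\;\Box$

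\section{the exceptional set}\label{exc}

\begin{prp}\label{psh}
Let $\tau$ be small. Near $\Lambda$ there is a smooth plurisubharmonic function $\rho\geq0$ which vanishes exactly on $\Lambda$ and is strictly plurisubharmonic off $\Lambda$.
\end{prp}

{\it Proof:} We first treat the direction $y$. The function $\kappa_0^{-1}(t^c)'=ct^{-a-1}$ has negative derivative. Define $w(t)$ by
$$w(1)=1,\qquad w'=\kappa\,(ct^{-a-1}+\nu\eta_2),$$
where the constant $\nu=O(\tau)$ is chosen so that $w=t^c$ for $t\geq1.75$. For small $\tau$ we have $w>0$ and $(w'/\kappa)'<0$. After subtracting from $w$ a small multiple of $\vartheta$, we get $d(\kappa^{-1}d^cw)<0$ on all of $P$. The function $Y=y/w$ is well defined on $W$.

Let $\psi=\log|Y|$. Since $d^cy=-\kappa\,dx$, we have $dd^cy=d\log\kappa\wedge d^cy$. For a vector $X$ write $\langle\xi,\xi'\rangle=\xi(X)\xi'(X)+\xi(JX)\xi'(JX)$. Then
$$dd^c\psi(X,JX)=-\langle d\psi,d\psi\rangle+\Big\langle d\log\frac{\kappa}{w^2},d\psi\Big\rangle-\frac\kappa w\,d(\kappa^{-1}d^cw)(X,JX).$$
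This is at least $C^{-1}|X_1|^2-C\langle d\psi,d\psi\rangle$, where $X_1$ is the projection of $X$ to $P$. If $X_1=0$ and $X\neq0$, then $\langle d\psi,d\psi\rangle>0$. So for a large integer $k$ the function $Y^{2k}=e^{2k\psi}$ is plurisubharmonic, and strictly so where $Y\neq0$.

Now we treat the direction $x$. Since $a>1$, the function $t^a+\mu\vartheta$ is strictly subharmonic on $P$ for small $\mu>0$. The function $f=(t^a+\mu\vartheta)D(x)$ is well defined and continuous on $W$, and smooth where it is positive. For small $e_0$ the set $X_0=\{f\leq e_0,\ |Y|\leq e_0\}$ is a compact neighborhood of $\Lambda=\{f=Y=0\}$.

Let $0<e<e_0$. At points of $\{Y=0\}$ we have $dd^cY^2=2\,dY\wedge d^cY$. This form is nonnegative with kernel $TP$, and $dd^cf$ is positive on $TP$ where $f>0$. So for large $C$ and small $e'$ the function $f+CY^2$ is strictly plurisubharmonic on $\{e/4\leq f\leq e_0,\ |Y|\leq2e'\}$. We may assume that $4Ce'^2\leq e/4$. Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,e/2]$ and $\theta'>0$ on $(e/2,\infty)$. The function
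$$\rho_e=\chi(Y/e')\,\theta(f+CY^2)+C'Y^{2k}$$
is smooth on $X_0$ and vanishes on $\Lambda$. For large $C'$ it is plurisubharmonic, and it is positive and strictly plurisubharmonic wherever $Y\neq0$ or $f\geq e$. We take $\rho=\sum_jc_j\rho_{e_j}$, where $e_j\to0$ and $c_j>0$ decrease fast enough. $\;\Box$

We now embed a neighborhood of $\Lambda$ in a closed manifold. We use the theorem of Etnyre and Honda \cite{eh} that every closed contact three-manifold is the concave boundary of a compact symplectic four-manifold.

\begin{prp}\label{cap}
A neighborhood of $\Lambda$ in $(W,J)$ embeds in a closed connected almost complex four-manifold $(M,J)$ in such a way that $\omega_0$ extends to a compatible symplectic form on $M\setminus\Lambda$.
\end{prp}

{\it Proof:} Let $4e$ be a small regular value of $\rho$, and let $X_1\subset W_0$ be the compact component of $\{\rho\leq4e\}$ containing $\Lambda$. By (\ref{H2}) the current $\omega_0$ is exact on $W_0$. Hence $\omega_0=d\gamma$ on $W_0\setminus\Lambda$ for a smooth form $\gamma$.

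Let $\xi(\rho)$ equal $1$ for $\rho\leq2e$ and $0$ for $\rho\geq3e$. Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,e]$ and $\theta'>0$ on $(e,\infty)$. For large $C$ the closed form
$$d\big(\xi(\rho)\gamma\big)+C\,dd^c\theta(\rho)$$
tames $J$ on $X_1\setminus\Lambda$, so it is symplectic there. It equals $\omega_0$ for $\rho\leq e$. Near $\partial X_1$ it has the primitive $C\,d^c\theta(\rho)$, and $d\rho\wedge d^c\theta(\rho)\wedge dd^c\theta(\rho)>0$. So $\partial X_1$ is a convex boundary of contact type.

Attach a piece of the symplectization and a suitably scaled concave filling. This gives $M$ and a symplectic form on $M\setminus\Lambda$, which we still call $\omega_0$. The space of complex structures compatible with a linear symplectic form is contractible. Hence $J$ extends from $\{\rho\leq e/2\}$ to a smooth structure on $M$ which is compatible with $\omega_0$ off $\Lambda$. $\;\Box$

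We let $\Omega$ be the component containing $\Lambda$ of a regular sublevel set of $\rho$ inside $\{\rho<e/2\}$, and we rescale $\rho$ so that $\rho=1$ on $\partial\Omega$. This gives parts i) and ii) of Theorem \ref{A}. The smooth form $\omega$ is constructed in the next section.

\section{regularization}\label{reg}

Convolution in the fibers smooths $\omega_0$ and preserves its type, but the gluing maps change the convolution kernel. We will pass from one kernel to the other over the interval $T$. The oscillation of $\kappa$ lets us correct the resulting error with very little change of $q$. This is a corrugation argument, in the spirit of convex integration.

\begin{lm}\label{corr}
Let $U,V$ be smooth functions of $(t,x,y)$ which vanish for $t$ outside a compact subset of the interior of $T$. Then there are smooth functions $A,B$, vanishing for $t\notin T$, such that $H'=\kappa(A_t+U)$ and $q'=A_{xx}+B_{yy}$ satisfy
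$$q'_t-\Delta_\kappa H'=-U_{xx}-V_{yy}.$$
At each $(x,y)$, with $\mathcal M_j=\sup_t(|\nabla^jU|+|\nabla^jV|)$,
$$|\nabla^jA|+|\nabla^jB|\leq\frac{C}{N\tau}\,\mathcal M_j,\qquad|\partial_t^i\nabla^jA|\leq C_{i,\kappa}\,\mathcal M_j,$$
where $C$ does not depend on $N$.
\end{lm}

{\it Proof:} By property c) of $\kappa$ there are functions $e_i(t)$, supported in the interior of $T_i$, such that
$$(\kappa^2)'e_i\geq0,\qquad\int(\kappa^2)'e_i\,dt=1,\qquad|e_i|\leq C/\tau.$$
Let $\Theta=\kappa^2U-V$ and put
$$A=\sum_ie_i(t)\int_{T_i}\Theta\,dt,\qquad E=\int_{1.6}^t\big(\Theta-(\kappa^2)'A\big)dt,\qquad B=\kappa^2A+E.$$
The function $E$ vanishes at the endpoints of every $T_i$, so $|\nabla^jE|\leq C\mathcal M_j/N$. This gives the estimates. Finally $A_t=H'/\kappa-U$ and $B_t=\kappa^2A_t+\Theta=\kappa H'-V$, which gives the equation. $\;\Box$

\begin{prp}\label{smooth}
Let $\tau$ be small and then $N$ large. For small $\ve>0$ there are smooth closed $(1,1)$-forms $\omega_\ve$ on $M$, cohomologous to the current $\omega_0$, such that $\omega_\ve\to\omega_0$ in $\mathcal C^\infty_{loc}(M\setminus\Lambda)$, and $\omega_\ve\asymp G_\ve$ on a fixed neighborhood of $\Lambda$, uniformly in $\ve$.
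\end{prp}

{\it Proof:} Let $k_\ve(x,y)=\ve^{-2}k(x/\ve)k(y/\ve)$, where $k\in\mathcal C_0^\infty(\R)$ is even, nonnegative and has integral $1$. Let $k'_\ve$ be the push-forward of the density $k_\ve$ by $(x,y)\mapsto(\lambda x,2^cy)$. An even test function of one variable with integral zero is the second derivative of a test function. Changing one factor at a time, we get
$$k'_\ve-k_\ve=\partial_x^2\mu_\ve+\partial_y^2\nu_\ve,\qquad\mu_\ve=\mu_1(\cdot/\ve),\quad\nu_\ve=\nu_1(\cdot/\ve),$$
with $\mu_1,\nu_1\in\mathcal C_0^\infty(\R^2)$.

By (\ref{area}), the average of $1/r$ over a disc of radius comparable to $\ve$ is comparable to the value of $1/(r+\ve)$ at its center. Likewise the average of $r$ is comparable to $r+\ve$. So near $\Lambda$ the fiberwise convolutions $\omega_0*k_\ve$ and $\omega_0*k'_\ve$ are smooth closed $(1,1)$-forms comparable to $G_\ve$. Over $T$ the constants do not depend on $N$.

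Near $\Lambda$ put $\omega'_\ve=\omega_0*k_\ve$ for $t\leq1.6$ and $\omega'_\ve=\omega_0*k'_\ve$ for $t\geq1.7$. These definitions agree under $\Phi_\pm$. Over $T$, where $\omega_0=\omega[H,q]$, choose $\xi(t)\in[0,1]$ equal to $0$ near $1.6$ and to $1$ near $1.7$. Let $k_{\ve,t}=(1-\xi)k_\ve+\xi k'_\ve$. Then
$$\partial_t(q*k_{\ve,t})-\Delta_\kappa(H*k_{\ve,t})=U_{xx}+V_{yy},$$
where $U=\xi'\,q*\mu_\ve$ and $V=\xi'\,q*\nu_\ve$. Uniformly in $N$,
\begin{equation}\label{UV}
|\nabla^jU|+|\nabla^jV|\lesssim\frac{\ve^{2-j}}{r+\ve},\qquad j=0,1,2.
\end{equation}
By (\ref{bounds}), also $|U_t|\lesssim\ve^2/(r+\ve)$. Take $H',q'$ from Lemma \ref{corr} and over $T$ put
$$\omega'_\ve=\omega[H*k_{\ve,t}+H',\;q*k_{\ve,t}+q'].$$
Now $\omega'_\ve$ is a smooth closed $(1,1)$-form on a fixed neighborhood of $\Lambda$.

Over $T$ we have
$$\omega'_\ve=\omega_0*k_{\ve,t}+\xi'\,H*(k'_\ve-k_\ve)\,ds\wedge dt+\omega[H',q'].$$
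The first term is comparable to $G_\ve$, uniformly in $N$. The coefficient of the second is $O(\ve)$, because $H$ is Lipschitz. By (\ref{UV}) and Lemma \ref{corr},
$$|q'|\leq\frac C{N\tau}\cdot\frac1{r+\ve},\qquad|H'_t|\leq C_\kappa\ve,\qquad|\nabla H'|\leq\frac{C_\kappa\ve}{r+\ve}.$$
Fix $N$ so large that $q'\,dx\wedge dy$ is absorbed by a quarter of the first term. The mixed terms of $\omega[H',q']$ are handled by the Cauchy-Schwarz inequality, since $(r+\ve)|\nabla H'|^2\lesssim\ve$. We obtain, over $T$,
$$C^{-1}G_\ve(X,X)-C\ve|X_1|^2\leq\omega'_\ve(X,JX)\leq CG_\ve(X,X),$$
where $X_1$ is the projection of $X$ to $P$. Take $\Xi$ from Lemma \ref{Xi} with primitive supported in $\Omega$. Near $\Lambda$ it is nonnegative, and over $T$ it is positive on $TP$. So for a large constant $L$,
\begin{equation}\label{near}
\omega'_\ve+L\ve\,\Xi\asymp G_\ve
\end{equation}
on a fixed neighborhood of $\Lambda$.

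It remains to make the form global. Let $f$ be a cut-off function equal to $1$ near $\Lambda$, with small support, and let $\theta_\ve=f(\omega'_\ve-\omega_0)$. The kernels are even, and $\|\mu_\ve\|_{L^1}+\|\nu_\ve\|_{L^1}=O(\ve^2)$. Hence $\omega'_\ve-\omega_0=O(\ve^2)$ in every $\mathcal C^k$ on compact sets off $\Lambda$. The same bound then holds on $M$ for $d\theta_\ve=df\wedge(\omega'_\ve-\omega_0)$.

We also have $\int\theta_\ve\wedge\gamma=O(\ve^2)$ for every smooth $\gamma$. For the convolution terms this follows by moving the convolution to the test form. For $\omega[H',q']$ it follows by integration by parts, because $H'$, $A$ and $B$ are $O(\ve^2)$ in $L^1$ by (\ref{UV}) and (\ref{area}).

Lemma \ref{hodge} now gives forms $b_\ve=O(\ve^2)$, and we set
$$\omega_\ve=\omega_0+\theta_\ve+b_\ve+L\ve\,\Xi.$$
This is a closed $(1,1)$-form cohomologous to $\omega_0$, and it converges smoothly to $\omega_0$ off $\Lambda$. Near $\Lambda$ it equals $\omega'_\ve+L\ve\,\Xi+b_\ve$, so it is smooth. The eigenvalues of $G_\ve$ are at least $C^{-1}\ve$, so $b_\ve$ does not affect (\ref{near}). $\;\Box$

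For $0<\ve\leq\ve_0$, with $\ve_0$ small, the forms $\omega_\ve$ are therefore symplectic and compatible with $J$. We put $\omega=\omega_{\ve_0}$. It is exact on $\Omega$ because $\omega_0$ is. This completes the proof of Theorem \ref{A}.

\section{the collapse and the potential}

{\it Proof of Theorem \ref{B}:} The volume form of $G_\ve$ does not depend on $\ve$. So the bounds for $\omega_\ve^2$ follow from Proposition \ref{smooth}. So do i), the first part of ii), and
\begin{equation}\label{trace}
\tr_\omega\omega_\ve\asymp\tr_{\omega_\ve}\omega\asymp(\dist(\cdot,\Lambda)+\ve)^{-1}.
\end{equation}
Together with (\ref{area}) this gives iii).

To estimate the diameter, fix $z_*\in P$. Every point of $\Lambda$ is joined within its leaf to a point $(z_*,x,0)$ by a path of $\omega_\ve$-length $O(\sqrt\ve)$. A further path of length $O(n\sqrt\ve)$ leads to $(z_*,F_+^n(x),0)$. Choose $n\lesssim\log\frac1\ve$ with $\lambda^n\leq\ve$. All the endpoints then lie on one segment of Euclidean length at most $2\ve$ in the fiber, whose $\omega_\ve$-length is $O(\sqrt\ve)$. This proves ii).

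For iv) we may assume that $\ve$ is small. Let $u_\ve=\varphi_\ve-\inf_M\varphi_\ve\geq0$. By (\ref{pot}) and (\ref{trace}) there is $r_0>0$ such that
$$\Delta_{\omega_\ve}u_\ve\leq-\frac{C^{-1}}{r+\ve}\quad\mbox{on }\mathcal U=\Lambda\cup\{R<r_0\}.$$
Let $\psi_\ve$ be a smooth function of $R$ which equals $\log\frac1\ve$ for $R\leq\ve$ and $\log\frac1R$ for $R\geq2\ve$, and whose $j$-th derivative is $O(R^{-j})$ for $j=1,2$. By (\ref{R}), the horizontal, mixed and vertical components of $dd^c\psi_\ve$ are $O(1)$, $O((r+\ve)^{-1})$ and $O((r+\ve)^{-2})$ respectively. Since $\omega_\ve\asymp G_\ve$, we get $|\Delta_{\omega_\ve}\psi_\ve|\lesssim(r+\ve)^{-1}$.

Thus $u_\ve-c_2\psi_\ve$ is superharmonic on $\mathcal U$ for a small constant $c_2>0$, and it is at least $-C$ on $\partial\mathcal U$. The minimum principle, applied at points of $\Lambda$, gives
$$-\inf_M\varphi_\ve=\sup_Mu_\ve\geq c_2\log\frac1\ve-C.$$

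On the other hand, at a zero of $u_\ve$ we have $\tr_{\omega_\ve}\omega\leq2$. By (\ref{trace}) such a point lies in a fixed compact subset of $M\setminus\Lambda$. The set $M\setminus\Lambda$ is connected, because $\Lambda$ has dimension less than $3$. On its compact subsets the operators $\Delta_{\omega_\ve}$ converge smoothly and $\Delta_{\omega_\ve}u_\ve$ is bounded. The Harnack inequality therefore gives $u_\ve\leq C_E$ on every compact $E\subset M\setminus\Lambda$. Hence on $E$
$$\varphi_\ve=u_\ve+\inf_M\varphi_\ve\leq C_E+C-c_2\log\frac1\ve.\;\Box$$

\begin{thebibliography}{9999999}

\bibitem[D]{d} S. K. Donaldson, \textit{Two-forms on four-manifolds and elliptic equations}, in: Inspired by S. S. Chern, World Scientific, 2006, 153-172.

\bibitem[E-H]{eh} J. B. Etnyre, K. Honda, \textit{On symplectic cobordisms}, Math. Ann. 323 (2002), 31-39.

\bibitem[G]{g} H. Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331-368.

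\bibitem[G-P]{gp} B. Guo, D. H. Phong, \textit{On $L^\infty$ estimates for fully nonlinear partial differential equations}, arXiv:2204.12549.

\bibitem[H-L]{hl} F. R. Harvey, H. B. Lawson, \textit{An introduction to potential theory in calibrated geometry}, Amer. J. Math. 131 (2009), 893-944.

\bibitem[Hi]{hi} M. W. Hirsch, \textit{A stable analytic foliation with only exceptional minimal sets}, Lecture Notes in Math. 468, Springer, 1975, 9-10.

\bibitem[Ho]{ho} S. Hozoori, \textit{Bi-contact plugs and dynamical hyperbolicity}, arXiv:2610.11243.

\bibitem[Hu]{hu} Y. Huang, \textit{A dynamical construction of Liouville domains}, arXiv:1910.14132.

\bibitem[Ma]{ma} T. Massoni, \textit{Taut foliations and contact pairs in dimension three}, arXiv:2405.15635.

\bibitem[M]{m} D. McDuff, \textit{Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991), 651-671.

\bibitem[P]{p} S. Pli\'s, \textit{The Monge-Amp\`ere equation on almost complex manifolds}, Math. Z. 276 (2014), 969-983.

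\bibitem[S]{s} D. Sullivan, \textit{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225-255.

\bibitem[T]{t} V. Tosatti, \textit{A Cheng-Yau type estimate for the symplectic Calabi-Yau equation}, arXiv:2411.06234.

\bibitem[T-W]{tw} V. Tosatti, B. Weinkove, \textit{The Aleksandrov-Bakelman-Pucci estimate and the Calabi-Yau equation}, arXiv:1607.02621.

\bibitem[T-W-Y]{twy} V. Tosatti, B. Weinkove, S.-T. Yau, \textit{Taming symplectic forms and the Calabi-Yau equation}, Proc. London Math. Soc. 97 (2008), 401-424.

\bibitem[W]{w} B. Weinkove, \textit{The Calabi-Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. 76 (2007), 317-349.

\bibitem[Y]{y} S.-T. Yau, \textit{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339-411.

\end{thebibliography}
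\end{document}
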